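\documentclass[prb,twocolumn,aps,noshowpacs]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Relaxation of all moments of a two-level system subject to a
Markov noise: beyond the average dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a two-site model whose tunneling amplitude and level
asymmetry are controlled by an arbitrary finite-state Markov noise
obeying detailed balance. Unless the effective field always lies along
one axis, the population imbalance becomes uniformly distributed at
long times. We prove that {\em all} its moments converge at least as
fast as $\exp(\pi/2-\kappa t/10)$, where $1/\kappa$ is the integrated
relaxation time of the {\em average} spin. The constants do not depend
on the strength or the speed of the noise, on the number of
fluctuators, or on the order of the moment, and the time scale is
optimal up to a numerical factor. For the in-phase telegraph noise we
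determine $\kappa$ within a factor of four, at any bias and any
switching rate, by a single rational formula. The known small-bias
decrement and the decrement of the non-interacting blip approximation
are two limits of this formula.
\end{abstract}

\maketitle

\section{Introduction}

A particle which tunnels between two sites in a hot environment is
commonly modeled\cite{Leggett,Paladino} by the Hamiltonian
\begin{equation}
\label{H}
H=\frac12\Big[B_x(t)\sigma_x+B_z(t)\sigma_z\Big],
\end{equation}
where the tunneling amplitude, $B_x$, and the level asymmetry, $B_z$,
are classical random functions of time. In each realization the spin
precesses, $d{\bf S}/dt={\bf B}\times{\bf S}$, so that
${\bf S}(t)=R(t){\bf S}(0)$ with a random rotation $R(t)$. If the
particle starts on the left site, the population imbalance is the
random number $\sigma_z(t)=R_{zz}(t)$.

Its average is often calculated in the non-interacting blip
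approximation (NIBA).\cite{Leggett,Dekker} Mkhitaryan and
Raikh\cite{MR} tested NIBA on the in-phase telegraph noise,
\begin{equation}
\label{inphase}
B_x=b_x\xi(t),\qquad B_z=\varepsilon+b_z\xi(t),
\end{equation}
where $\xi=\pm1$ flips with the rate $1/\tau$. At zero bias,
$\varepsilon=0$, they found $\langle\sigma_z(t)\rangle$ exactly and
showed that it levels off at $b_z^2/b^2$, where $b^2=b_x^2+b_z^2$. They
also found the variance in this case. At finite bias they obtained a
decay of the average, within NIBA and in the limit of small
$\varepsilon$.

For the average one can go further by standard means. With a Markov
noise it obeys a closed linear system,\cite{Kubo,Blume} which has been
solved for a single fluctuator with an arbitrary direction of
coupling.\cite{Cheng} There are also exact averages for non-Markovian
switching.\cite{Goychuk} Less is known about the {\em distribution} of
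$\sigma_z$. For a white noise, Lesovik, Lebedev, and
Imambekov\cite{Lesovik} found that it becomes uniform. Moments of all
orders have been studied when the correlation time is
short.\cite{Pokrovsky,Banchi} At finite correlation time, general
theorems on randomly switched flows\cite{Benaim} give conditions for
exponential convergence, but they do not give the rate.

Does the distribution relax as soon as the average does? For a general
noise it does not. A random train of $\pi$ pulses about the $x$ and $z$
axes erases $\langle{\bf S}\rangle$, while $\sigma_z^2$ returns to $1$
after every pulse. We show that this cannot happen for a Markov noise
in thermal equilibrium. If the values of ${\bf B}$ are not all
collinear, then for every integer $n\geq1$ and every $t\geq0$
\begin{equation}
\label{moments}
\left|\langle\sigma_z^n(t)\rangle-\frac12\int_{-1}^1x^ndx\right|
\leq\exp\left(\frac\pi2-\frac{\kappa t}{10}\right).
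\end{equation}
The rate $\kappa$ is a property of the average spin alone. It satisfies
\begin{equation}
\label{T}
T\leq\frac1\kappa\leq T+\tau_c,\qquad
T=\left\|\int_0^\infty\langle R(t)\rangle\,dt\right\|,
\end{equation}
where $\tau_c$ is the longest relaxation time of the noise. To our
knowledge, no such comparison was available for a noise of finite
correlation time, even for one fluctuator.

We prove Eqs.~(\ref{moments}) and (\ref{T}) in Sect.~II. In Sect.~III
we return to the noise Eq.~(\ref{inphase}) and prove that
$\frac45\Gamma\leq\kappa\leq3\Gamma$ for all values of the parameters,
where
\begin{equation}
\label{Gamma}
\Gamma=\frac{2\varepsilon^2b_x^2\tau}
{4\varepsilon^2+\tau^2\big[(b^2-\varepsilon^2)^2
+4\varepsilon^2b_x^2\big]}.
\end{equation}
There we also treat many fluctuators and their Gaussian limit, and
compare the results with NIBA.

\section{Arbitrary noise}

\subsection{Equations for the multipoles}

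Let the state of the environment, $k(t)$, be a stationary irreducible
Markov chain with any finite number of states. Its rates $w_{kl}$ and
stationary probabilities $p_k$ obey detailed balance,
$p_kw_{kl}=p_lw_{lk}$. In the state $k$ the field is an arbitrary
vector ${\bf B}_k$ in the $xz$ plane. This covers any set of
fluctuators, symmetric or not, independent or interacting.

For scalar or vector functions of $k$ we define
\begin{equation}
(f,g)=\sum_kp_kf_k^\dagger g_k,\quad
(Wf)_k=\sum_lw_{kl}(f_k-f_l).
\end{equation}
We write $\|f\|^2=(f,f)$ and use the corresponding operator norm.
Detailed balance makes $W$ Hermitian and non-negative. It annihilates
only the constants, and its smallest positive eigenvalue is $1/\tau_c$.

A multipole of integer rank $j$ is rotated by the unitary matrix
$D_j(t)$, where $dD_j/dt=-i({\bf B}\cdot{\bf J})D_j$, $D_j(0)=1$, and
${\bf J}$ are the spin-$j$ matrices. In Cartesian components $D_1=R$.
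Averaging at fixed final state of the noise gives the stochastic
Liouville equation,\cite{Kubo,Blume} whose solution is
\begin{equation}
\label{SLE}
\big\langle g_{k(t)}^\dagger D_j(t)f_{k(0)}\big\rangle
=\big(g,e^{-L_jt}f\big),
\end{equation}
with
\begin{equation}
L_j=W+ih,\qquad h={\bf B}_k\cdot{\bf J}.
\end{equation}
Since $W\geq0$ and $h$ is Hermitian, $\|e^{-L_jt}\|\leq1$. We introduce
\begin{equation}
\label{kappaj}
\kappa_j=\min_{\|f\|=1}\|L_jf\|,\qquad\kappa=\kappa_1.
\end{equation}
When $e^{-L_jt}$ decays, $1/\kappa_j$ is the norm of
$L_j^{-1}=\int_0^\infty e^{-L_jt}dt$, i.e., the integrated relaxation
time of rank $j$. The smallest singular value was proposed as a measure
of relaxation of Markov chains by Chatterjee.\cite{Chatterjee} In
general it controls only time averages, since a weakly damped
oscillation contributes little to the integral.

If $L_1f=0$, then $(f,Wf)={\rm Re}\,(f,L_1f)=0$. Hence $f$ is a
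constant vector, and ${\bf B}_k\times f=0$ for all $k$. Thus $\kappa=0$
exactly when all the fields are collinear. Below we assume $\kappa>0$.

\subsection{Variational principle}

For $\lambda>0$ consider the quadratic form
\begin{equation}
\label{Q}
Q_\lambda(f)=(f,Wf)+\big(hf,(\lambda+W)^{-1}hf\big),
\end{equation}
which does not increase with $\lambda$. Forms of this kind are familiar
in the theory of non-reversible Markov processes.\cite{KLO} We claim
that
\begin{equation}
\label{crit}
\kappa_j\geq\lambda\ \Longleftrightarrow\
Q_\lambda(f)\geq\lambda\|f\|^2\ \text{for all }f.
\end{equation}
To see this, note that the Hermitian matrices
\begin{equation}
{\cal M}=\begin{pmatrix}W&h\\h&-W\end{pmatrix},\qquad
\begin{pmatrix}0&L_j^\dagger\\L_j&0\end{pmatrix}
\end{equation}
differ by a unitary transformation of the block index. The eigenvalues
of ${\cal M}$ are therefore $\pm s_1,\dots,\pm s_d$, where $s_i$ are
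the singular values of $L_j$. Consequently, $\kappa_j\geq\lambda$ means
that ${\cal M}-\lambda$ has exactly $d$ negative eigenvalues.
Completing the square, which preserves this number, turns
${\cal M}-\lambda$ into the two diagonal blocks
$W-\lambda+h(\lambda+W)^{-1}h$ and $-(\lambda+W)$. The second block
already has $d$ negative eigenvalues, so the condition is that the
first block is non-negative. This is Eq.~(\ref{crit}).

For $j=1$ we have $hf=i{\bf B}\times f$. Let us write
$f=\hat{\bf y}\times{\bf F}+g\hat{\bf y}$, with ${\bf F}$ in the $xz$
plane. Then
${\bf B}\times f=({\bf B}\cdot{\bf F})\hat{\bf y}
+g\,{\bf B}\times\hat{\bf y}$, and the two terms are orthogonal. It
follows that
$Q_\lambda(f)=q_\lambda({\bf F})+Q_\lambda(g\hat{\bf y})$, where
\begin{equation}
\label{q}
q_\lambda({\bf F})=({\bf F},W{\bf F})
+\big({\bf B}\cdot{\bf F},(\lambda+W)^{-1}{\bf B}\cdot{\bf F}\big).
\end{equation}
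Also, $Q_\lambda(g\hat{\bf y})\geq q_\lambda(g\hat{\bf x})$. Thus
Eq.~(\ref{crit}) reduces to
\begin{equation}
\label{crit1}
\kappa\geq\lambda\ \Longleftrightarrow\
q_\lambda({\bf F})\geq\lambda\|{\bf F}\|^2\ \text{for all }{\bf F}.
\end{equation}

\subsection{From the average spin to all multipoles}

The main step rests on the fact that every component of
$hf=B_xJ_xf+B_zJ_zf$ has the form ${\bf B}\cdot{\bf F}$. A multipole of
any rank therefore supplies trial functions for Eq.~(\ref{crit1}).

Let $e_m$ be the normalized eigenvectors of $J_y$, and let $C$ be
diagonal in this basis, with entries $c_m\geq0$. For a function $f$ of
rank $j\geq1$ we set
\begin{equation}
F^{(m)}_a=\sqrt{c_m}\;e_m^\dagger J_af,\qquad a=x,z,
\end{equation}
so that ${\bf B}\cdot{\bf F}^{(m)}=\sqrt{c_m}\,e_m^\dagger hf$. We apply
Eq.~(\ref{crit1}) with $\lambda=\kappa$ to each ${\bf F}^{(m)}$ and sum
over $m$. This gives
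\begin{equation}
\label{summed}
\kappa(f,\Lambda f)\leq(f,W\Lambda f)
+\big(hf,(\kappa+W)^{-1}C\,hf\big),
\end{equation}
where $\Lambda=J_xCJ_x+J_zCJ_z$. In Appendix~\ref{AppA} we exhibit, for
every $j\geq1$, weights such that
\begin{equation}
\label{weights}
\tfrac13\leq\Lambda\leq1,\qquad0\leq C\leq\tfrac13.
\end{equation}
The matrices $\Lambda$ and $C$ act on the spin index only and commute
with $W$. Using Eq.~(\ref{weights}) together with
$\frac13(\kappa+W)^{-1}\leq(3\kappa+W)^{-1}$, we find
\begin{equation}
\label{key}
Q_{3\kappa}(f)\geq\frac\kappa3\|f\|^2\qquad\text{for all }j\geq1.
\end{equation}
Since $Q_{\kappa/3}\geq Q_{3\kappa}$, Eq.~(\ref{crit}) yields
\begin{equation}
\label{three}
\kappa_j\geq\kappa/3.
\end{equation}
No multipole has an integrated relaxation time more than three times
that of the average spin.

\subsection{Exponential decay}

It remains to exclude weakly damped oscillations. We use two copies of
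the multipole driven by the {\em same} noise, so that the oscillating
phase cancels. A related doubling, with two independent copies of a
Markov process, was used by Eberle and L\"orler.\cite{Eberle}

For $A=\lambda+W$, the Hermitian part of $(A+ih)^{-1}$ is
$(A+hA^{-1}h)^{-1}$. At $\lambda=3\kappa$, Eq.~(\ref{key}) states that
$A+hA^{-1}h\geq\frac{10}9\lambda$. Hence, for any function $g$ of rank
$l\geq1$,
\begin{equation}
\label{resolvent}
{\rm Re}\int_0^\infty\!dt\,\lambda e^{-\lambda t}
\big(g,e^{-L_lt}g\big)\leq\frac9{10}\|g\|^2,\quad\lambda=3\kappa.
\end{equation}

Now take $f$ of rank $j\geq1$ with $\|f\|=1$ and a real frequency
$\omega$, and denote $s=\|(L_j-i\omega)f\|$. The evolution does not
increase the norm, so $\|e^{-(L_j-i\omega)t}f-f\|\leq st$. This implies
\begin{equation}
\label{slow}
\big|\big(f,e^{-L_jt}f\big)\big|^2\geq1-2st
\end{equation}
for all $t\geq0$. We form the matrices $\rho_k=f_kf_k^\dagger/|f_k|$,
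with $\rho_k=0$ if $f_k=0$. By stationarity,
$\langle|f_{k(t)}||f_{k(0)}|\rangle\leq1$. The Cauchy--Schwarz
inequality applied to Eq.~(\ref{SLE}) then gives
\begin{align}
\label{double}
\big|\big(f,e^{-L_jt}f\big)\big|^2
&\leq\big\langle{\rm Tr}\big[\rho_{k(t)}D_j\rho_{k(0)}D_j^\dagger\big]
\big\rangle\nonumber\\
&=\sum_{l=0}^{2j}\big(\rho^{(l)},e^{-L_lt}\rho^{(l)}\big).
\end{align}
In the second line we expanded $\rho$ in irreducible tensors
$\rho^{(l)}$, which are orthogonal with respect to the trace product,
and used Eq.~(\ref{SLE}) for each of them. From
${\rm Tr}\rho_k^2=|f_k|^2$ and ${\rm Tr}\rho_k=|f_k|$ we have
\begin{equation}
\sum_l\|\rho^{(l)}\|^2=1,\qquad
\|\rho^{(0)}\|^2=\frac1{2j+1}\leq\frac13.
\end{equation}
We combine Eqs.~(\ref{slow}) and (\ref{double}), multiply by
$3\kappa e^{-3\kappa t}$, and integrate over $t$. The term $l=0$
contributes at most $\|\rho^{(0)}\|^2$, and the other terms are bounded
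by Eq.~(\ref{resolvent}). Therefore
\begin{equation}
1-\frac{2s}{3\kappa}\leq\frac13+\frac23\cdot\frac9{10},
\qquad\text{i.e.,}\qquad s\geq\frac\kappa{10}.
\end{equation}

A theorem of Wei\cite{Wei} converts this into a bound at all times. For
matrices it reads as follows. If ${\rm Re}\,(f,Lf)\geq0$ and
$\|(L-i\omega)f\|\geq\Psi\|f\|$ for all $f$ and all real $\omega$, then
$\|e^{-Lt}\|\leq\exp(\pi/2-\Psi t)$. We conclude that
\begin{equation}
\label{main}
1-\kappa t\ \leq\ \sup_{j\geq1}\big\|e^{-L_jt}\big\|\ \leq\
\exp\left(\frac\pi2-\frac{\kappa t}{10}\right).
\end{equation}
The left inequality follows from $\|e^{-L_1t}f-f\|\leq\kappa t$ for the
minimizer in Eq.~(\ref{kappaj}).

Equation (\ref{main}) is the main result of this paper. The time at
which the supremum drops to $1/2$ lies between $1/(2\kappa)$ and
$23/\kappa$, whatever the noise.

To obtain Eq.~(\ref{moments}), note that the Legendre polynomial
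$P_j(\sigma_z(t))$ is the diagonal element of $D_j(t)$ in the state
$J_z=0$. By Eq.~(\ref{SLE}),
$|\langle P_j(\sigma_z)\rangle|\leq\|e^{-L_jt}\|$. The expansion of
$x^n$ in Legendre polynomials has non-negative coefficients which add
up to $1$, and its constant term is $\frac12\int_{-1}^1x^ndx$. This
proves Eq.~(\ref{moments}).

\subsection{Relation to the measured relaxation time}

The definition of $\kappa$ allows correlations between the spin and the
noise, while the time $T$ in Eq.~(\ref{T}) involves ordinary averages
only. Let $G=L_1^{-1}$, let $\Pi$ project on the functions independent
of $k$, and let $\Pi'=1-\Pi$. Then
$T=\|\Pi G\Pi\|\leq\|G\|=1/\kappa$.

For the opposite bound, any $f=Gg$ satisfies
\begin{equation}
\|\Pi'f\|^2\leq\tau_c(f,Wf)=\tau_c\,{\rm Re}\,(f,g).
\end{equation}
Taking $g=\Pi g$, we get $\|\Pi'G\Pi\|\leq\sqrt{T\tau_c}$. The same
argument for $G^\dagger=(W-ih)^{-1}$ gives
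$\|\Pi G\Pi'\|\leq\sqrt{T\tau_c}$. Taking $g=\Pi'g$, we get
$\|\Pi'G\Pi'\|\leq\tau_c$. The norm of $G$ does not exceed the norm of
the $2\times2$ matrix made of these four bounds, which is $T+\tau_c$.
This proves Eq.~(\ref{T}).

\section{In-phase telegraph noise}

\subsection{Relaxation rate at arbitrary bias}

We now evaluate $\kappa$ for
${\bf B}=\bm\varepsilon+\xi{\bf b}$, where
$\bm\varepsilon=\varepsilon\hat{\bf z}$ and
${\bf b}=b_x\hat{\bf x}+b_z\hat{\bf z}$. If $\varepsilon b_x=0$, the
fields are collinear and $\kappa=0$, so we take $\varepsilon b_x\neq0$.
We allow $N$ independent fluctuators, $\xi=N^{-1/2}\sum_i\xi_i$, where
each $\xi_i=\pm1$ flips with the rate $1/\tau$. The model of
Ref.~\onlinecite{MR} is $N=1$.

Here $\tau_c=\tau/2$. Let $\xi^2=1+\theta\zeta$ with
$\theta^2=2(1-1/N)$. The functions $1$, $\xi$, and $\zeta$ are
orthonormal eigenfunctions of $W$ with the eigenvalues $0$, $2/\tau$,
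and $4/\tau$. For $N=1$ all terms containing $\zeta$ are absent. The
number of fluctuators will enter through
\begin{equation}
\eta=\frac{b^2\tau^2}4\left(1-\frac1N\right).
\end{equation}

Let ${\bf F}_0$, ${\bf F}_1$, and ${\bf F}_2$ be the projections of a
trial function ${\bf F}$ on $1$, $\xi$, and $\zeta$. The projections of
${\bf B}\cdot{\bf F}$ on $1$ and $\xi$ are
\begin{align}
r_0&=\bm\varepsilon\cdot{\bf F}_0+{\bf b}\cdot{\bf F}_1,\nonumber\\
r_1&={\bf b}\cdot{\bf F}_0+\bm\varepsilon\cdot{\bf F}_1
+\theta\,{\bf b}\cdot{\bf F}_2.
\end{align}
Because $\bm\varepsilon$ and ${\bf b}$ are not parallel, these
equations can be solved for ${\bf F}_0$:
\begin{equation}
\label{F0}
{\bf F}_0=r_0{\bf u}+(r_1-\theta\,{\bf b}\cdot{\bf F}_2){\bf v}
-M{\bf F}_1.
\end{equation}
Here ${\bf u}=(b_x\hat{\bf z}-b_z\hat{\bf x})/(\varepsilon b_x)$,
${\bf v}=\hat{\bf x}/b_x$, and
$M={\bf u}{\bf b}^T+{\bf v}\bm\varepsilon^T$. Direct evaluation gives
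${\rm Tr}\,M^TM=2+(b^2-\varepsilon^2)^2/(\varepsilon b_x)^2$, so that
Eq.~(\ref{Gamma}) can be written as
\begin{equation}
\label{GammaM}
\frac1\Gamma=\frac{2v^2}\tau+\frac\tau2\big({\rm Tr}\,M^TM+2\big).
\end{equation}
We will also need the inequality
\begin{equation}
\label{uv}
u^2+v^2=\frac{b^2+\varepsilon^2}{\varepsilon^2b_x^2}
\leq\frac1{4\Gamma^2}.
\end{equation}
To check it, denote the square bracket in Eq.~(\ref{Gamma}) by $Y$. The
denominator there is at least $4|\varepsilon|\tau\sqrt Y$, while
$Y\geq(b_x^2/b^2)(b^2+\varepsilon^2)^2\geq b_x^2(b^2+\varepsilon^2)$.

We first bound $\kappa$ from below. Keeping only the above projections
in Eq.~(\ref{q}), we have
\begin{equation}
q_\lambda\geq\frac2\tau|{\bf F}_1|^2+\frac4\tau|{\bf F}_2|^2
+\frac{|r_0|^2}\lambda+\frac{|r_1|^2}{\lambda+2/\tau}.
\end{equation}
The Cauchy--Schwarz inequality applied to Eq.~(\ref{F0}) then yields
\begin{equation}
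\frac{|{\bf F}_0|^2}{q_\lambda}\leq\lambda(u^2+v^2)
+\frac{2(1+\eta)v^2}\tau+\frac\tau2{\rm Tr}\,M^TM.
\end{equation}
In addition, $\|{\bf F}-{\bf F}_0\|^2\leq\tau_cq_\lambda$. With
Eqs.~(\ref{GammaM}) and (\ref{uv}) this gives
\begin{equation}
\lambda\|{\bf F}\|^2\leq\left[\frac{\lambda^2}{4\Gamma^2}
+\frac{(1+\eta)\lambda}\Gamma\right]q_\lambda({\bf F}).
\end{equation}
At $\lambda=4\Gamma/[5(1+\eta)]$ the bracket is at most $24/25$, so
$\kappa\geq\lambda$ by Eq.~(\ref{crit1}).

For the upper bound we take ${\bf F}={\bf F}_0+\xi{\bf F}_1$ with
$r_0=0$. Then
${\bf B}\cdot{\bf F}=r_1\xi+\theta({\bf b}\cdot{\bf F}_1)\zeta$, and
\begin{equation}
\kappa\|{\bf F}\|^2\leq q_\kappa({\bf F})
\leq(1+\eta)\left[\frac2\tau|{\bf F}_1|^2+\frac\tau2|r_1|^2\right].
\end{equation}
The bracket equals $1$ for each of three choices: $r_1=\sqrt{2/\tau}$
with ${\bf F}_1=0$, and $r_1=0$ with
${\bf F}_1=\sqrt{\tau/2}\,\hat{\bf x}$ or
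$\sqrt{\tau/2}\,\hat{\bf z}$. By Eqs.~(\ref{F0}) and (\ref{GammaM}),
the three values of $\|{\bf F}\|^2$ add up to $1/\Gamma$. Adding the
three inequalities, and recalling the lower bound, we arrive at
\begin{equation}
\label{twosided}
\frac{4\Gamma}{5(1+\eta)}\leq\kappa\leq3(1+\eta)\Gamma.
\end{equation}

For one fluctuator $\eta=0$. Every moment of $\sigma_z$ is then within
$\exp(\pi/2-2\Gamma t/25)$ of its limit, with no restriction on
$\varepsilon$, $b_x$, $b_z$, or $\tau$. For $b\tau\lesssim1$, the same
$\Gamma$ fixes the rate for any $N$ and any bias.

As $N\to\infty$, the central limit theorem shows that $\xi$ converges
in distribution, as an element of $L^2[0,t]$, to the Gaussian noise
with the correlator $e^{-2|t-t'|/\tau}$. The rotation $R(t)$ is a
continuous function of the field in this norm. Hence
Eq.~(\ref{moments}) holds for the Gaussian noise as well, with $\kappa$
replaced by $4\Gamma/[5(1+b^2\tau^2/4)]$.

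\subsection{Optimal constants for the average spin}

For $N=1$ and $j=1$ the decay exponents can be bounded with the best
possible constants. The matrix $L_1$ has six eigenvalues $\mu_i$. In
Appendix~\ref{AppB} we show that
\begin{equation}
\label{sharp}
\sum_{i=1}^6\frac1{\mu_i}=\frac1\Gamma,\qquad
\frac\Gamma2\leq\min_i{\rm Re}\,\mu_i\leq6\Gamma.
\end{equation}
The lower bound is approached at $b_z=0$, $b_x\to0$. The upper bound is
attained at $\varepsilon=b_z=1/(2\tau)$, $b_x=1/\tau$, where all six
eigenvalues merge at $1/\tau$.

\subsection{Comparison with NIBA}

The NIBA decrement, $\Gamma_{\rm NIBA}$, is the $\lambda\to0$ limit of
\begin{equation}
K(\lambda)=\int_0^\infty\!dt\,e^{-\lambda t}
\Big\langle B_x(t)B_x(0)\cos\!\int_0^t\!B_z\,dt'\Big\rangle.
\end{equation}
It corresponds to one particular trial function in Eq.~(\ref{crit1}).
Indeed, for any noise of Sect.~II, define real functions $g_1$, $g_2$
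by $(A+iB_z)(g_1+ig_2)=B_x$, where $A=\lambda+W$. The scalar version of
Eq.~(\ref{SLE}) gives
\begin{equation}
K(\lambda)=(B_x,g_1)=(g_1,Ag_1)+(g_2,Ag_2).
\end{equation}
For ${\bf F}=\hat{\bf x}+g_2\hat{\bf z}$ we have $\|{\bf F}\|\geq1$ and
${\bf B}\cdot{\bf F}=Ag_1$. For $\lambda\leq\kappa$ it follows that
$\kappa\leq q_\kappa({\bf F})\leq q_\lambda({\bf F})\leq K(\lambda)$.
Thus NIBA always errs on one side:
\begin{equation}
\kappa\leq\Gamma_{\rm NIBA}.
\end{equation}

For one fluctuator, the NIBA decrement of Ref.~\onlinecite{MR} can be
brought to the form
\begin{equation}
\Gamma_{\rm NIBA}=\frac{2\varepsilon^2b_x^2\tau}
{4\varepsilon^2+\tau^2(b_z^2-\varepsilon^2)^2}.
\end{equation}
This is Eq.~(\ref{Gamma}) to the lowest order in $b_x$. To the lowest
order in $\varepsilon$, Eq.~(\ref{Gamma}) gives
$2\varepsilon^2b_x^2/(b^4\tau)$, the small-bias decrement of
Ref.~\onlinecite{MR}. In the latter limit
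$\Gamma_{\rm NIBA}/\Gamma\to b^4/b_z^4$, which can be arbitrarily
large. The full expression for $1/\Gamma$ is obtained from
$1/\Gamma_{\rm NIBA}$ by replacing $b_z$ with $b$ and adding $2\tau$.

\section{Discussion}

1. The saturation found in Ref.~\onlinecite{MR} relies on a field which
stays on one axis. Equation (\ref{main}) shows that no other noise of
the class considered can preserve any multipole. For the noise
Eq.~(\ref{inphase}), the variance of $\sigma_z$ tends to $b_x^4/(2b^4)$
at zero bias.\cite{MR} At any nonzero bias (and $b_x\neq0$) it tends to
$1/3$, and gets there within a time of order $1/\Gamma$.

2. Equation (\ref{main}) is uniform in $j$. It therefore bounds the
relaxation of any square-integrable distribution on the Bloch sphere.
It also applies to a spin of any size $S$ in the field ${\bf B}(t)$,
since its density matrix consists of multipoles with $j\leq2S$. The
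statement resembles the theorem that one particle determines the
spectral gap of the interchange process,\cite{Caputo} although the
proof is unrelated.

3. In contrast to that theorem, the higher multipoles here can be
slower than the average. The factor $3$ in Eq.~(\ref{three}) cannot be
replaced by a number below $2$. Take $N=1$, $b_z=0$, and
$\varepsilon=b_x\to\infty$, so that the two fields ${\bf B}_\pm$ are
strong and perpendicular. The second term of Eq.~(\ref{q}) forces
${\bf F}_\pm\perp{\bf B}_\pm$. Then ${\bf F}_+\perp{\bf F}_-$, and
$\kappa\to1/\tau$. For $j=2$, choose $f_\pm$ to be the states with zero
projection of ${\bf J}$ on ${\bf B}_\pm$, with the overlap
$|P_2(0)|=1/2$. Then $hf=0$ and $(f,Wf)=1/(2\tau)$, so that
$\kappa_2\leq1/(2\tau)$. We have not determined the optimal constants
in Eqs.~(\ref{three}) and (\ref{main}).

4. The proof uses detailed balance and the fact that the tunneling
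amplitude is real, so that all ${\bf B}_k$ lie in one plane. It does
not cover a three-component field or a quantum bath. For several slow
fluctuators, $b\tau\gg1$, Eq.~(\ref{main}) remains valid, but the two
sides of Eq.~(\ref{twosided}) are far apart, and $\kappa$ has to be
found from Eq.~(\ref{crit1}).

\appendix

\section{}
\label{AppA}

Here we construct the weights satisfying Eq.~(\ref{weights}). In terms
of the ladder operators of $J_y$, $J_\pm=J_z\pm iJ_x$, we have
$\Lambda=\frac12(J_+CJ_-+J_-CJ_+)$. This matrix is diagonal, with the
entries
\begin{equation}
\label{Lambda}
\Lambda_m=\tfrac12a_{m-1}c_{m-1}+\tfrac12a_mc_{m+1},
\end{equation}
where $a_m=j(j+1)-m(m+1)$. Note that $a_j=a_{-j-1}=0$. We choose
\begin{equation}
c_m=\begin{cases}\dfrac2{3a_{|m|-1}},&|m|\neq j-1,\\[3mm]
\dfrac1{3j},&|m|=j-1.\end{cases}
\end{equation}
Since $a_{|m|-1}\geq2j$, all $c_m\leq1/(3j)\leq1/3$. By symmetry it is
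enough to examine $\Lambda_m$ for $m\geq0$.

For $m=j$ only the first term of Eq.~(\ref{Lambda}) is present. As
$a_{j-1}=2j$, we get $\Lambda_j=1/3$.

For $1\leq m<j$ the first term is $a_{m-1}/(3a_{m-2})$, which lies
between $0$ and $1/3$. The second term equals $1/3$ unless $m=j-2$. In
that case it equals $(2j-1)/(3j)$, which lies between $1/3$ and $2/3$.
Hence $1/3\leq\Lambda_m\leq1$.

For $m=0$ the two terms are equal. They give $\Lambda_0=2/3$ for
$j\neq2$ and $\Lambda_0=1$ for $j=2$.

\section{}
\label{AppB}

Here we prove Eq.~(\ref{sharp}), using units in which $\tau=1$. Let
${\bf B}_\pm=\bm\varepsilon\pm{\bf b}$,
$c={\bf B}_+\cdot{\bf B}_-=\varepsilon^2-b^2$, and let $\Omega_\pm$ be
the matrices of the vector product with ${\bf B}_\pm$. With $z=1-\mu$,
\begin{equation}
\det(L_1-\mu)=\det(X-1),\quad X=(z-\Omega_+)(z-\Omega_-).
\end{equation}
For $3\times3$ matrices,
$\det(X-1)=\det X-{\rm Tr}\,{\rm adj}X+{\rm Tr}X-1$. We use
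${\rm Tr}\,\Omega_+\Omega_-=-2c$ and
\begin{align}
\det(z-\Omega_\pm)&=z(z^2+B_\pm^2),\nonumber\\
{\rm adj}(z-\Omega_\pm)&=z^2+z\Omega_\pm+{\bf B}_\pm{\bf B}_\pm^T.
\end{align}
The determinant is then $P(z^2)$, where
\begin{align}
P(y)&=y^3-E_1y^2+E_2y-(1+c)^2,\nonumber\\
E_1&=3-B_+^2-B_-^2,\\
E_2&=B_+^2B_-^2-B_+^2-B_-^2+2c+3.\nonumber
\end{align}
Since $B_+^2B_-^2=Y$, we find $P(1)=4\varepsilon^2b_x^2$ and
$P'(1)=4\varepsilon^2+Y$. Therefore
$\sum_i1/\mu_i=2P'(1)/P(1)=1/\Gamma$.

All ${\rm Re}\,\mu_i$ are positive by Eq.~(\ref{main}), so that
$0<{\rm Re}(1/\mu_i)\leq1/{\rm Re}\,\mu_i$. The sum rule thus gives the
upper bound in Eq.~(\ref{sharp}). It also shows that every real
eigenvalue is at least $\Gamma$.

Because $P(0)\leq0<P(1)$, there is a root $y=z_0^2$ with
$0\leq z_0<1$, and hence $1\geq1-z_0\geq\Gamma$. If the other two roots
are real, every $\mu_i$ is either real or has the real part $1$, and
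the lower bound follows. Otherwise these roots are $(x\pm i\omega)^2$
with $x>0$ and $\omega\neq0$. Expressing the coefficients of $P$
through its roots, and using $z_0(x^2+\omega^2)=|1+c|$, we obtain
\begin{align}
\label{identity}
&\big[(1+z_0)^2-4x^2\big]\big[(1-z_0)^2+4\omega^2\big]\nonumber\\
&\quad=(1-E_1)^2-4E_2+8|1+c|\nonumber\\
&\quad=(B_+^2-B_-^2)^2+8\big(|1+c|-1-c\big)\geq0.
\end{align}
It follows that $2x\leq1+z_0$. The complex eigenvalues have the real
parts $1\pm x\geq(1-z_0)/2\geq\Gamma/2$, which completes the proof.

At $b_z=0$ and small $b_x$, the last line of Eq.~(\ref{identity})
vanishes, so that $1-x=(1-z_0)/2$. As $b_x\to0$ at fixed $\varepsilon$,
only the eigenvalue $1-z_0$ tends to zero, and the sum rule gives
$(1-z_0)/\Gamma\to1$. The constant $1/2$ is therefore optimal. At
$\varepsilon=b_z=1/2$, $b_x=1$ we have $B_+^2=2$, $B_-^2=1$, and
$c=-1$. Then $P(y)=y^3$, all $\mu_i=1$, and $\Gamma=1/6$, so the
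constant $6$ is optimal too.

\end{document}
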